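\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Bi-ordered groups have no model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the theory of bi-ordered groups has no model companion,
and that in existentially closed bi-ordered groups first-order logic
is as expressive as weak second-order logic.
\end{abstract}

\maketitle

\section*{Introduction}

A structure is existentially closed in a class if every finite system
of conditions that can be solved in an extension can be solved in the
structure itself. For fields and ordered fields one obtains the
algebraically closed and the real closed fields. In both cases the
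existentially closed structures are described by first-order axioms,
and one says that the original theory has a model companion. Groups
behave differently. Their theory has no model companion~\cite{ES},
and the work of Macintyre~\cite{Macintyre},
Belegradek~\cite{Belegradek} and Ziegler~\cite{Ziegler} shows that
existentially closed groups have many different first-order theories,
all of them undecidable. Division rings are similar~\cite{HW}.

Several classes of groups with an order have been examined from this
point of view. A.~Robinson~\cite{ARobinson} proved that totally
ordered abelian groups have a model companion, whose models are the
nontrivial divisible ones. Glass and Pierce studied existentially
closed lattice-ordered groups, both in general~\cite{GP1} and in the
abelian case~\cite{GP2}, and neither class has a model companion. To
our knowledge, the question has not been decided for the remaining
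case, that of groups with a total order invariant on both sides, or
bi-ordered groups.

The classical arguments do not carry over to this case, since they
rest on amalgamated products and HNN extensions. Bi-ordered groups
cannot be amalgamated in general~\cite{GSW}. Two positive elements
cannot always be made conjugate either, since Bludov~\cite{Bludov}
found a bi-orderable group which lies in no divisible bi-orderable
group. Moreover, in an existentially closed group each finitely
generated subgroup is its own double centralizer, which makes it
definable. This is false in every nontrivial bi-orderable group,
because an element that commutes with $t^2$ also commutes with $t$.

Here we settle the question. Our main result, Theorem~\ref{T:main},
says that bi-ordered groups have no model companion, and that there is
only one obstruction. Namely, a bi-ordered group is existentially
closed if and only if it satisfies one first-order sentence and the
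double centralizer of each nontrivial element consists of its rational
powers. We also show that in these groups one can quantify over finite
relations by first-order formulas. It follows that they have continuum
many complete theories, and that their common theory is
$\Pi^1_1$-complete. All this holds as well for bi-orderable groups,
with no symbol for the order.

The plan of passing from centralizers to arithmetic is the one used
for groups and division rings in \cite{Macintyre,HW,Ziegler}. To carry
it out without amalgamation we use two kinds of wreath products. The
first depends on ordering a space of cosets, an idea found in
\cite{Bergman} and \cite{ADS}, and it yields the field of rational
numbers. The second is taken from B.~H.~Neumann's embedding
theorem~\cite{Neumann}, and it yields a coding of finite sequences.
Section~1 recalls the model theory that we need, Section~2 constructs
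these extensions, and Section~3 contains the main results.

\section{Existentially closed groups}

A {\em bi-order} on a group $G$ is a total order such that $g<h$
implies $agb<ahb$ for all $a,b\in G$. A group is {\em bi-ordered} if a
bi-order has been chosen, and {\em bi-orderable} if one exists.

Throughout the paper $T$ denotes either one of two theories. The first
is the theory of bi-ordered groups, in the language
$\{\cdot,{}^{-1},1,<\}$. The second is the set of its universal
consequences in the language $\{\cdot,{}^{-1},1\}$. By compactness,
the models of the second theory are the subgroups of bi-orderable
groups, that is, the bi-orderable groups. In both cases $T$ is
universal and recursively enumerable.

A model $G$ of $T$ is {\em existentially closed} if every
quantifier-free formula with parameters in $G$ which has a solution in
some model of $T$ containing $G$ already has a solution in $G$. A {\em
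model companion} of $T$ is a model complete theory with the same
universal consequences as $T$. The following facts are standard for
universal theories, see \cite{ES} and \cite[Chapter~8]{Hodges}.

\begin{prop}\label{P:standard}
\begin{enumerate}
\item Every model of $T$ embeds in an existentially closed one.
\item The theory $T$ has a model companion if and only if its
existentially closed models are the models of some first-order theory.
\item A model $G$ of $T$ is existentially closed if and only if the
following holds for every existential formula $\varphi(\bar x)$ and
every tuple $\bar a$ in $G$. Either $G\models\varphi(\bar a)$, or
there is an existential formula $\psi(\bar x)$ such that
$G\models\psi(\bar a)$ and
$T\vdash\forall\bar x\,\neg(\varphi\wedge\psi)$.
\end{enumerate}
\end{prop}

By (3), an elementary substructure of an existentially closed model is
existentially closed. Hence every existentially closed model has the
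same theory as a countable one.

When $G$ is a model of $T$ we regard it as bi-ordered, choosing any
bi-order if $T$ is the second theory. An {\em ordered extension} of
$G$ is a bi-ordered group which contains $G$ and induces its order. If
$G$ is existentially closed, then every finite system of equations and
inequations over $G$ which can be solved in an ordered extension can
be solved in $G$.

\section{Orderings}

\subsection{Roots and centralizers}

We refer to \cite{MR} for the general theory. All our extensions will
be ordered by means of the following familiar fact.

\begin{prop}\label{P:semidirect}
Let a bi-ordered group $G$ act on a bi-ordered group $A$ by
order-preserving automorphisms. Call $ag\in A\rtimes G$ positive if
$g>1$, or if $g=1$ and $a>1$. This defines a bi-order on $A\rtimes G$
which extends those of $A$ and $G$.
\end{prop}

In a bi-ordered group, $g<h$ implies $g^k<h^k$ for all $k\ge1$. So the
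group is torsion-free and roots are unique. If $c$ commutes with
$g^k$, then $cgc^{-1}$ and $g$ have the same $k$-th power, and
therefore $c$ commutes with $g$.

Let $t\ne1$ be an element of a bi-ordered group $G$. We write $C(t)$
for its centralizer, and we put
\begin{align*}
Z(t)&=\{g\in G;\ gc=cg \text{ for all } c\in C(t)\},\\
R(t)&=\{g\in G;\ g^k\in\langle t\rangle \text{ for some } k\ge1\}.
\end{align*}
The relation $g\in Z(t)$ is given by a first-order formula in $g$ and
$t$. Since $t\in C(t)$, we have $Z(t)\subset C(t)$, so $Z(t)$ is an
abelian subgroup. By the previous paragraph $R(t)\subset Z(t)$. Thus
$R(t)$ is the preimage of the torsion subgroup of
$Z(t)/\langle t\rangle$. In particular it is a subgroup, and
$Z(t)/R(t)$ is torsion-free.

If $g^k=t^m$ with $k\ge 1$, we define the {\em ratio} $(g:t)=m/k$. The
map $g\mapsto(g:t)$ is a well-defined injective homomorphism from
$R(t)$ to $\Q$. Hence $R(t)$ is always countable.

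\subsection{Two ordered extensions}

A subgroup is called left relatively convex if its left cosets have a
total order invariant under left multiplication.
Bergman~\cite{Bergman} related this property to the bi-orderability of
amalgamated products, and Antol\'{\i}n, Dicks and
\v{S}uni\'c~\cite{ADS} established it for centralizers in bi-ordered
groups and for maximal cyclic subgroups in many groups. The next lemma
is the version of their argument that we need.

\begin{lem}\label{L:cosets}
Let $G$ be bi-ordered and let $t\ne1$. Then the set $G/R(t)$ has a
total order invariant under left multiplication by $G$.
\end{lem}

\begin{proof}
Write $Z=Z(t)$ and $R=R(t)$. To each $g\in G$ we attach the function
$$
f_g:C(t)\longrightarrow G,\qquad f_g(c)=gcg^{-1}.
$$
Then $f_g=f_h$ if and only if $gZ=hZ$. Choose a well-ordering of the
set $C(t)$. If $gZ\ne hZ$, declare $gZ<hZ$ when $f_g(c)<f_h(c)$ at the
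first $c$ where the two functions differ. This is a total order on
$G/Z$. Replacing $g$ and $h$ by $kg$ and $kh$ conjugates all the
values of both functions by $k$. Conjugation preserves the order of
$G$, so the order of $G/Z$ is invariant.

The group $Z/R$ is torsion-free abelian, so we can choose a bi-order
on it. Now declare $gR<hR$ if either $gZ<hZ$, or $gZ=hZ$ and
$g^{-1}hR$ is positive in $Z/R$. The last condition does not depend on
the representatives, because $Z$ is abelian, and it totally orders
each fibre of $G/R\to G/Z$. It is unchanged when $g$ and $h$ are
multiplied on the left by the same element. This gives the required
order.
\end{proof}

\begin{lem}\label{L:lamp}
Let $G$ be bi-ordered and let $t\ne1$. There is an element $z$ in an
ordered extension of $G$ whose centralizer meets $G$ exactly in
$R(t)$.
\end{lem}

\begin{proof}
Let $A$ be the free abelian group with basis $G/R(t)$, and order this
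basis by Lemma~\ref{L:cosets}. Call a nonzero element of $A$ positive
if the smallest basis element occurring in it has a positive
coefficient. Since $G$ permutes the basis preserving its order, it
preserves this bi-order of $A$. So $A\rtimes G$ is an ordered
extension of $G$ by Proposition~\ref{P:semidirect}. We take for $z$
the basis element given by the trivial coset. An element $g\in G$
commutes with $z$ if and only if $gR(t)=R(t)$.
\end{proof}

The second extension is the double wreath product of \cite{NN}, which
was adapted to bi-ordered groups in \cite{Neumann}. We write
$[x,y]=xyx^{-1}y^{-1}$. For a triple $\gamma=(t,b,u)$ of elements of a
group and for $i\in\N=\{0,1,2,\ldots\}$, we put
$$
\beta(\gamma,i)=[t^{-i}bt^i,u].
$$

\begin{lem}\label{L:sequence}
Let $g_0,g_1,g_2,\ldots$ be elements of a bi-ordered group $G$. There
is a triple $\gamma$ in an ordered extension of $G$ such that
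$\beta(\gamma,i)=g_i$ for all $i\in\N$.
\end{lem}

\begin{proof}
Given a bi-ordered group $A$, consider the functions $f:\Z\to A$ such
that $f(n)=1$ for all sufficiently negative $n$. They form a group
under pointwise multiplication, which is bi-ordered by the sign of the
first nontrivial value. Let $W(A)$ be its semidirect product with an
infinite cyclic group whose generator $s$, the {\em shift}, acts by
$$
(sfs^{-1})(n)=f(n-1).
$$
We identify $A$ with the functions supported at $0$. Then $W(A)$ is an
ordered extension of $A$ by Proposition~\ref{P:semidirect}.

Let $u$ be the shift of $W(G)$. For $g\in G$, let $\widehat g\in W(G)$
be the function with value $g$ for $n\ge0$ and value $1$ for $n<0$.
The value of $[\widehat g,u]$ at $n$ is
$\widehat g(n)\,\widehat g(n-1)^{-1}$, so $[\widehat g,u]=g$.

Now pass to $W(W(G))$ and let $t$ be its shift. Let $b$ be the
function with $b(i)=\widehat{g_i}$ for $i\ge0$ and $b(i)=1$ for $i<0$.
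The function $t^{-i}bt^i$ has value $\widehat{g_i}$ at $0$. Since $u$
is now a function supported at $0$, so is $[t^{-i}bt^i,u]$, and its
value there is $[\widehat{g_i},u]=g_i$.
\end{proof}

\section{The main theorem}

We begin by recording what these extensions say about an existentially
closed group.

\begin{lem}\label{L:ABC}
An existentially closed model $G$ of $T$ has the following properties.
\begin{enumerate}
\item[(A)] $Z(t)=R(t)$ for every $t\ne1$.
\item[(B)] $G$ is nontrivial, and for all $s,t\ne1$ there is
$w\in C(s)\cap C(t)$ with $w\notin Z(s)\cup Z(t)$.
\item[(C)] For every finite sequence $g_0,\ldots,g_{n-1}$ in $G$ there
is a triple $\gamma$ in $G$ with $\beta(\gamma,i)=g_i$ for all $i<n$.
\end{enumerate}
\end{lem}

\begin{proof}
We already know that $R(t)\subset Z(t)$. If $g\notin R(t)$, then by
Lemma~\ref{L:lamp} the system $[z,t]=1$, $[z,g]\ne1$ has a solution in
an ordered extension. So it has one in $G$, which means that
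$g\notin Z(t)$. This proves (A).

The group $W(\Z)$ is not abelian, and $W(\Z)\times G$ is an ordered
extension of $G$. Hence, for any $s,t\in G$, there are $w,w'\in G$
which commute with $s$ and $t$ but not with each other. So $G$ is
nontrivial, and $w$ lies neither in $Z(s)$ nor in $Z(t)$. This proves
(B).

Finally, (C) asks for a solution of $n$ equations in three unknowns,
and Lemma~\ref{L:sequence} provides one in an ordered extension.
\end{proof}

The main step is to recover arithmetic from the first two properties.
The subgroups $R(t)$ need not be cyclic or divisible, and we do not
assume that they are isomorphic to each other. We therefore work with
all of them at once, using their ratios. In what follows, {\em
definable} means definable without parameters, by a first-order
formula which does not depend on $G$.

\begin{lem}\label{L:arithmetic}
Let $G$ be a model of $T$ satisfying {\rm(A)} and {\rm(B)}, and let
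$$
D=\{(g,t);\ t\ne1,\ g\in Z(t)\}.
$$
The map $e:D\to\Q$ given by $e(g,t)=(g:t)$ is onto. The preimages
under $e$ of equality, of the graphs of addition and multiplication,
and of the subsets $\Z$ and $\N$, are definable in the language of
groups. So is the set
$$
\{(h,s,d)\in G\times G\times D;\ e(d)\in\Z,\ h=s^{e(d)}\}.
$$
\end{lem}

\begin{proof}
The map $e$ is defined on all of $D$ by (A). It is onto because
$(w^m:w^k)=m/k$ for any $w\ne1$ and $k\ge 1$.

We first compare two ratios in a special position. Suppose that
$t\ne1$, that $u$ commutes with $t$, and that $u\notin R(t)$. Then $t$
and $u$ are a basis of a free abelian group of rank two. Indeed, if
$t^iu^j=1$, then $j=0$ because $u\notin R(t)$, and so $i=0$. Let
$g\in R(t)$ and $v\in R(u)$, with $(g:t)=p$ and $(v:u)=q$. Some
positive powers of $g$ and $v$ commute, hence so do $g$ and $v$.
Therefore
$$
(gv)^N=t^{Np}u^{Nq}
$$
for every sufficiently divisible $N\ge1$. This is a power of $tu$
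exactly when $p=q$. We have shown that
\begin{equation}\label{E:ratio}
(g:t)=(v:u)\quad\Longleftrightarrow\quad gv\in R(tu).
\end{equation}

Now let $(g,t)$ and $(h,s)$ be any two elements of $D$. We claim that
$(g:t)=(h:s)$ if and only if there exist $u$ and $v$ such that
\begin{equation}\label{E:equality}
\begin{gathered}
u\in C(s)\cap C(t),\qquad u\notin Z(s)\cup Z(t),\\
v\in Z(u),\qquad gv\in Z(tu),\qquad hv\in Z(su).
\end{gathered}
\end{equation}
If they exist, then both ratios equal $(v:u)$, by (A) and
(\ref{E:ratio}). Conversely, suppose that both ratios equal $m/k$,
with $k\ge1$. Take $w$ as in (B), and put $u=w^k$ and $v=w^m$. Since
$w$ is outside $R(s)\cup R(t)$, so is $u$. As $(v:u)=m/k$, all the
conditions in (\ref{E:equality}) follow from (A) and (\ref{E:ratio}).
This proves the claim, and (\ref{E:equality}) is first-order.

From now on we may quantify over rational numbers, each one being
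represented by an element of $D$. The number $0$ is represented by the
pairs $(1,t)$. We have $p+q=r$ if and only if there are $(g,t)$ and
$(h,t)$ in $D$ with
$$
(g:t)=p,\qquad (h:t)=q,\qquad (gh:t)=r.
$$
These conditions clearly imply $p+q=r$. For the converse, choose
$w\ne1$ and a common denominator $N$ of $p$ and $q$, and take $t=w^N$,
$g=w^{Np}$ and $h=w^{Nq}$. In the same way, $pq=r$ if and only if
either $q=r=0$, or there are $(g,h)$, $(h,t)$ and $(g,t)$ in $D$ with
$$
(g:h)=p,\qquad (h:t)=q,\qquad (g:t)=r.
$$
For $q\ne0$ one can take here $t=w^{N^2}$, $h=w^{N^2q}$ and
$g=w^{N^2pq}$.

Thus the field $\Q$ is interpreted in $G$. By a theorem of
J.~Robinson~\cite{JRobinson}, the subset $\Z$ is first-order definable
in this field. The subset $\N$ consists of the sums of four squares of
integers. Finally, for $n\in\Z$, we have $h=s^n$ if and only if either
$h=s=1$, or $(h,s)\in D$ and $(h:s)=n$.
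\end{proof}

In particular the relation $g=\beta(\gamma,i)$ is definable, with $i$
a variable that ranges over the interpreted natural numbers. If (C)
also holds, a triple $\gamma$ and a number $n$ can stand for the
sequence $\beta(\gamma,0),\ldots,\beta(\gamma,n-1)$, and every finite
sequence arises in this way.

Recall that {\em weak second-order logic} extends first-order logic by
variables which range over the finite relations of any given arity.

\begin{cor}\label{C:weak}
Let $\theta(\bar x)$ be a weak second-order formula in the language of
$T$, whose free variables range over elements. One can compute from it
a first-order formula in the same language which is equivalent to
$\theta$ in every existentially closed model of $T$.
\end{cor}

\begin{proof}
Replace each variable $X$ for a finite $k$-ary relation by a natural
number $n$ and $k$ triples $\gamma_1,\ldots,\gamma_k$. Replace each
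atomic formula $X(y_1,\ldots,y_k)$ by
$$
\exists i<n\ \big(y_1=\beta(\gamma_1,i)\wedge\cdots\wedge
y_k=\beta(\gamma_k,i)\big).
$$
Every choice of $n,\gamma_1,\ldots,\gamma_k$ defines a finite
relation, and by (C) every finite relation is obtained. By
Lemmas~\ref{L:ABC} and~\ref{L:arithmetic} the result can be written as
a first-order formula.
\end{proof}

For example, $g$ belongs to $\langle a_1,\ldots,a_k\rangle$ if and
only if some finite sequence leads from $1$ to $g$ by successive
multiplications by the $a_j^{\pm1}$. So finitely generated subgroups
are uniformly defined from their generators, although they are not
double centralizers in general.

\begin{thm}\label{T:main}
Neither the theory of bi-ordered groups nor the theory of bi-orderable
groups has a model companion. For each of these theories $T$ there is
a first-order sentence $\sigma$ such that a model of $T$ is
existentially closed if and only if it satisfies $\sigma$ and
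$Z(t)=R(t)$ for every $t\ne1$.
\end{thm}

\begin{proof}
Let $G$ be existentially closed, and choose $t\ne1$ in $G$. The set
$Z(t)$ is infinite and is defined by a formula with parameter $t$. By
compactness there is an elementary extension $G^*$ of $G$ in which
$Z(t)$ is uncountable. But $G^*$ is a model of $T$, so $R(t)$ is
countable in $G^*$. Hence $G^*$ fails (A), and it is not existentially
closed by Lemma~\ref{L:ABC}. By Proposition~\ref{P:standard}(2), there
is no model companion.

The sentence $\sigma$ will be the conjunction of three sentences. The
first one is (B), which is first-order. The other two are written with
the formulas of Lemma~\ref{L:arithmetic}, so they have their intended
meaning in every model of $T$ satisfying (A) and (B).

The second sentence says that for every triple $\gamma$, every
$n\in\N$ and every element $g$, there is a triple $\gamma'$ such that
$$
\beta(\gamma',i)=\beta(\gamma,i)\ \text{ for all } i<n,
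\qquad \beta(\gamma',n)=g.
$$
In the presence of (A) and (B) this is equivalent to (C), by induction
on the length of the sequence.

For the third sentence, fix an effective enumeration
$\varphi_0,\varphi_1,\ldots$ of the quantifier-free formulas in the
variables $v_0,v_1,\ldots$. Let $S(m,\gamma)$ mean that $\varphi_m$ is
true when each $v_i$ takes the value $\beta(\gamma,i)$. This relation
is definable in models satisfying (A), (B) and (C). Indeed, it holds
if and only if there are two finite sequences, one listing the values
of the subterms of $\varphi_m$ and the other the truth values of its
subformulas, which obey the rules of evaluation and give $\varphi_m$
the value true. Truth values can be stored as trivial or nontrivial
elements of the group. The syntax of $\varphi_m$ is computable from
$m$, and hence definable in arithmetic.

Let $\varphi_{m,n}$ be the existential formula obtained from
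$\varphi_m$ by quantifying its variables $v_i$ with $i\ge n$. Let
$I(m,m',n)$ mean that
$$
T\vdash\forall v_0\cdots\forall v_{n-1}\,
\neg(\varphi_{m,n}\wedge\varphi_{m',n}).
$$
This relation is recursively enumerable, so it is also definable in
arithmetic. The third sentence says that for all $m,n\in\N$ and every
triple $\gamma$, there is a triple $\gamma'$ with
$\beta(\gamma',i)=\beta(\gamma,i)$ for all $i<n$, and such that
$$
S(m,\gamma')\ \vee\ \exists m'\in\N\,
\big(S(m',\gamma')\wedge I(m,m',n)\big).
$$
In a model satisfying (A), (B) and (C), this expresses exactly the
condition in Proposition~\ref{P:standard}(3).

If $G$ is existentially closed, it satisfies (A), (B) and (C) by
Lemma~\ref{L:ABC}, and therefore it satisfies $\sigma$. Conversely,
let $G$ be a model of $T$ satisfying (A) and $\sigma$. The first
sentence gives (B), the second then gives (C), and the third shows
that $G$ is existentially closed.
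\end{proof}

The same coding determines the complexity of the first-order theory.
The deduction follows the pattern of \cite{HW}.

\begin{cor}\label{C:complexity}
Every existentially closed model of $T$ has an undecidable theory. The
set of sentences true in all of them is $\Pi^1_1$-complete. There are
$2^{\aleph_0}$ countable existentially closed models of $T$, no two of
which are elementarily equivalent.
\end{cor}

\begin{proof}
By Lemma~\ref{L:arithmetic} each of these models interprets
$(\N,+,\cdot)$, which proves the first statement.

Proposition~\ref{P:standard}(3) shows that being an existentially
closed model of $T$ is an arithmetical property of the diagram of a
structure with domain $\N$. It is enough to consider countable models.
So the common theory of the existentially closed models is $\Pi^1_1$,
and the set $\mathcal S$ of their complete theories is a $\Sigma^1_1$
subset of $2^\N$.

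Say that a triple $\gamma$ {\em codes} the set
$X_\gamma=\{i\in\N;\ \beta(\gamma,i)\ne1\}$. This set does not change
when the group is enlarged. Applying Lemma~\ref{L:sequence} to an
infinite cyclic group, we see that each $X\subset\N$ is coded in some
bi-ordered group $H_X$. The direct sum of all the groups $H_X$ is
bi-ordered lexicographically, using any total order on the indices. So
it embeds in an existentially closed model $U$ of $T$, and every
subset of $\N$ is coded in $U$.

We translate sentences of second-order arithmetic into the language of
groups by using Lemma~\ref{L:arithmetic} for numbers and triples for
sets. In an existentially closed model, the numbers are then the
standard ones and the set variables range over the coded sets.
Consider a sentence $\forall X\,\theta(X)$ with $\theta$ arithmetical.
If it is true, its translation holds in every existentially closed
model. If it is false, its translation fails in $U$. This proves the
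second statement.

Finally, the translation reduces the whole of true second-order
arithmetic to the theory of $U$. So this member of $\mathcal S$ is not
hyperarithmetical. By Harrison's effective perfect set theorem, a
$\Sigma^1_1$ subset of $2^\N$ with a member that is not
hyperarithmetical contains a nonempty perfect set, see
\cite[Chapter~III]{Sacks}. Hence $\mathcal S$ has cardinality
$2^{\aleph_0}$.
\end{proof}

The infinitary condition in Theorem~\ref{T:main} has a simple form. It
forbids a pair $(t,g)$ with $t\ne1$ in which $g$ commutes with
everything that commutes with $t$, while $g^k\ne t^m$ for all $k\ge1$
and all $m\in\Z$. Thus the existentially closed bi-ordered groups are
the models of one sentence that omit one partial type in two
variables.

\end{document}
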